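\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Bad}{Bad}

\title{Bad Reduction of Genus Two Curves in an Isogeny Class:\\ Split Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Habegger and Pazuki proved a finiteness theorem for curves of genus two over $\Qb$ that have complex multiplication and good reduction everywhere. We study curves whose Jacobians lie in a fixed isogeny class instead. For non--isogenous elliptic curves $E,E'$ without complex multiplication, we show that a curve with Jacobian isogenous to $E\times E'$ has at least $n^{1-o(1)}$ primes of bad reduction, where $n$ is its least degree over an elliptic curve. The estimate does not depend on the isogeny or on a field of definition. In particular, those curves in the class that have good reduction outside a given finite set of primes are not Zariski dense in the moduli space.
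\end{abstract}

\section{Introduction}

Let $C$ be a smooth projective curve of genus two over $\Qb$. We write $\Bad(C)$ for the set of prime numbers $p$ such that the stable reduction of $C$ is singular at some place of $\Qb$ above $p$. Over a fixed number field, only finitely many curves of genus two have good reduction outside a given finite set of places. Over $\Qb$ this fails, and even the condition $\Bad(C)=\emptyset$ is satisfied by infinitely many curves, see the introduction of \cite{HP}.

One can hope to recover a theorem by restricting to the special points or to one isogeny class of a moduli space. Habegger \cite{Hab} showed that there are only finitely many units among the singular moduli, and Bilu, Habegger and K\"uhne \cite{BHK} showed that there are none. Habegger and Pazuki \cite{HP} proved finiteness for curves of genus two with $\Bad(C)=\emptyset$ whose Jacobians have complex multiplication by the maximal order of a cyclic quartic field with fixed real quadratic subfield. For isogeny classes, Schmid \cite{Sch} proved that a class of elliptic curves without complex multiplication contains only finitely many $j$--invariants that are units. His proof uses linear forms in elliptic logarithms to keep the conjugates away from $j=0$. In genus two the relevant distance is a quadratic expression in periods, and no such estimate is available. We know of no earlier result on the corresponding question for a full isogeny class of abelian surfaces without complex multiplication. See Jiang and Shankar \cite{JS} for a related integrality theorem over function fields.

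Here we treat the isogeny class of a general product of elliptic curves. If the Jacobian of $C$ is not simple, we let $n(C)$ be the least degree of a non--constant morphism from $C$ to an elliptic curve.

\begin{theorem}\label{thm:main}
Let $E$ and $E'$ be non--isogenous elliptic curves over $\Qb$ without complex multiplication, and let $\varepsilon>0$. There is a constant $n_0=n_0(E,E',\varepsilon)$ with the following property. If $C$ is a curve of genus two over $\Qb$ whose Jacobian is isogenous to $E\times E'$, and if $n(C)\ge n_0$, then
\[
\#\Bad(C)\ge n(C)^{1-\varepsilon}.
\]
\end{theorem}

The isogeny is arbitrary and need not respect polarizations. Hecke orbits are dense, so the curves with Jacobian isogenous to $E\times E'$ are Zariski dense in the moduli space $M_2$.

\begin{cor}\label{cor:main}
Let $E,E'$ be as above and let $S$ be a finite set of primes. The curves $C$ with Jacobian isogenous to $E\times E'$ and $\Bad(C)\subseteq S$ lie on finitely many Humbert surfaces, so they are not Zariski dense in $M_2$. Only finitely many of them have a Jacobian containing both $E$ and $E'$.
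\end{cor}

We do not prove that the whole set in the corollary is finite. This remains open on each single Humbert surface, already for $n(C)=2$.

We outline the argument. Put $j=j(E)$ and let $\psi(M)=M\prod_{p\mid M}(1+1/p)$ be the number of cyclic subgroups $G\subseteq E'$ of order $M$. For a place $v$ of a field of definition and $t>0$ we define
\[
\cN_v(M;t)=\#\left\{G\subseteq E'\text{ cyclic of order }M;\ |j-j(E'/G)|_v\le e^{-t}\right\}
\]
and
\[
r_v(M)=\int_0^\infty\cN_v(M;t)\,dt=\sum_G\log^+|j-j(E'/G)|_v^{-1}.
\]
The Jacobian of $C$ arises by gluing two elliptic curves along their $n$--torsion, where $n=n(C)$. By a criterion of Kani \cite{Kani}, the gluing degenerates when it is induced by an isogeny of degree $k(n-k)$. From this we obtain an integer $M_k$ for each $0<k<n$ prime to $n$. Let $\cS$ consist of the places above $\Bad(C)$, the places dividing $n$, and a fixed finite set. A lower bound for the height due to Szpiro and Ullmo \cite{SU} gives
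\begin{equation}\label{eq:lower}
\sum_{v\in\cS}r_v(M)\gg\psi(M)\log M
\end{equation}
for \emph{every} large $M=M_k$. As in \cite{Hab,BHK}, we compare this with an upper bound that comes from counting close conjugates. We show that if $\cS$ is small, then \emph{some} $M=M_k$ satisfies
\begin{equation}\label{eq:upper}
\sum_{v\in\cS}r_v(M)=o(\psi(M)\log M).
\end{equation}

The sums $r_v(M)$ were studied by Charles \cite{Cha}, who proved that $E$ and $E'$ have isogenous reductions at infinitely many places. We use his lattices of homomorphisms, together with the idea from \cite{ST,SSTT} of bounding their shortest vectors through the global height. David, Fu and Wang \cite{DFW} gave estimates that are uniform in $v$, and they too exploit three independent homomorphisms. These papers control the local terms on average or for most $M$. That is not enough here, because there are fewer than $n$ numbers $M_k$, and they can be arbitrarily large in terms of $n$. Our main observation is that the quotients $M_k/M_{k'}$ have height $O(\log n)$. Lemma \ref{lem:deep} deduces that the very close conjugates at one place can account for only $O((\log n)^2)$ of the inequalities \eqref{eq:lower}, however large the $M_k$ are.

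\section{Bounding points in a Hecke orbit}

We regard $\Qb$ as a subfield of $\C$ and fix a number field $K$ over which $E$ and $E'$ are defined. By Serre \cite[Th\'eor\`emes 3 and 6]{Ser72} and Faltings \cite{Fal}, the image of $\Gal(\Qb/K)$ on the adelic Tate modules $TE\oplus TE'$ is open in the group of pairs in $\GL_2(\hat\Z)^2$ with equal determinants. So there is a multiple $L$ of $12$ such that
\begin{equation}\label{eq:serre}
\parbox{0.84\textwidth}{every $g\in\SL(TE)$ with $g\equiv1\bmod L$ is induced by an element of $\Gal(\Qb/K)$ that fixes all torsion points of $E'$.}
\end{equation}
We replace $K$ by $K(E[L],E'[L])$. This preserves \eqref{eq:serre} and makes both curves semistable. Implied constants may depend on $E,E',K,L$ and on a small parameter $\eta$, but never on a place.

For each place $v$ of $K$ we extend $|\cdot|_v$ to $\Qb$, normalized to restrict to a standard absolute value of $\Q$. The numbers $\cN_v(M;t)$ do not depend on the extension. We call a finite place \emph{regular} if $E$ and $E'$ have good reduction there, and we denote reductions by a bar. We write $h$ for the absolute logarithmic Weil height and $d(m)$ for the number of divisors of $m$.

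We have $h(j(E'/G))\le h(j(E'))+12\log\#G+O(1)$ by \cite[Theorem 1.1]{Paz}. The numbers $j-j(E'/G)$ with $G$ cyclic of order $M$ are non--zero and are permuted by $\Gal(\Qb/K)$. Hence
\begin{equation}\label{eq:liouville}
r_v(M)\le[K:\Q]\sum_Gh(j-j(E'/G))\ll\psi(M)\log2M.
\end{equation}

For $X\ge16$ put $D=D(X)=\exp(c_0\log X/\log\log X)$, where $c_0$ is a sufficiently large absolute constant.

\begin{lem}\label{lem:form}
Let $Q$ be a positive definite integral quadratic form on a lattice $\Lambda$ of rank at most $4$. Let $\mu>0$, and assume that among any three independent vectors there is one with $Q\ge\mu$. Then $Q$ represents an integer $1\le M\le2X$ in $O(D(1+M/\mu))$ ways, and in $O(D)$ ways if the rank is at most $2$.
\end{lem}

\begin{proof}
We may assume that the solutions generate $\Lambda$. A Minkowski reduced basis $b_i$ then satisfies $Q(b_i)\ll M$, and the coordinates of a solution satisfy $x_i\ll(M/Q(b_i))^{1/2}$. Since $Q(b_i)\ge\mu$ for $i\ge3$, there are $O(1+M/\mu)$ choices for the $x_i$ with $i\ge3$. Fix them. Rank one is trivial, and otherwise completing squares leads to an equation $y_1^2+\Delta y_2^2=m$ in integers with $\Delta>0$ and $m\ll X^{O(1)}$. It has at most one solution if $m\le0$. If $m>0$ it has at most $6d(m)\ll D$ solutions, as one sees by counting ideals of norm $m$ in $\Q(\sqrt{-\Delta})$.
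\end{proof}

Let $v$ be a regular place above $p$ and let $\cO$ be the valuation ring of an algebraic closure of $K_v$. For $t>0$ we put $I_t=\{a\in\cO;\ |a|_v\le e^{-t/12}\}$ and
\[
\Lambda_t=\Hom(E'\otimes\cO/I_t,\;E\otimes\cO/I_t).
\]
By rigidity this is a subgroup of $\Hom(\bar E',\bar E)$. It has rank at most $4$, and the degree is a positive definite form on it.

\begin{lem}\label{lem:finite}
Let $v$ be a regular place above $p$.
\begin{enumerate}
\item[(i)] Each $G$ counted by $\cN_v(M;t)$ gives an element $f_G\in\Lambda_t$ of degree $M$. The map $G\mapsto f_G$ is injective if $p\nmid M$ or $t\ge24\log p$.
\item[(ii)] Among three independent elements of $\Lambda_t$ there is one of degree $\gg e^{t/48}$.
\item[(iii)] If $\Lambda_t$ has an element of degree $\mu>0$, then $t\ll\psi(\mu)\log2\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Consider two elliptic curves over a complete discrete valuation ring $W$ with uniformizer $\varpi$ and algebraically closed residue field. By \cite[Proposition 2.3]{GZ}, the order of the difference of their $j$--invariants is half the sum over $m\ge1$ of the number of isomorphisms modulo $\varpi^m$. Each of these numbers is at most $24$. Thus $E'/G$ and $E$ are isomorphic modulo $I_t$, and we define $f_G$ by composing such an isomorphism with the quotient map.

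If $f_G=f_{G'}$, then modulo $I_t$ there is an isomorphism $E'/G\to E'/G'$ that commutes with the quotient maps. For $p\nmid M$ this implies $G=G'$, as reduction is injective on $E'[M]$. For $t\ge24\log p$ the isomorphism exists modulo $p^2$, over some ring $W$ as above. It induces an isomorphism of the first de Rham cohomology groups over $W$, compatible with their maps to $H^1_{\mathrm{dR}}(E'/W)$. The latter maps are filtered isomorphisms after inverting $p$. So the Hodge filtration is respected, and the isomorphism lifts to $W$ by the theorems of Serre--Tate and Grothendieck--Messing \cite[Chapter V]{Mes}. By rigidity the lift commutes with the quotient maps, and again $G=G'$.

(ii) Let $f_1,f_2,f_3$ be independent of degree at most $\mu$. Put $\alpha=f_2\hat f_1$ and $\beta=f_3\hat f_1$. Then $1,\alpha,\beta$ are independent. A commutative subring of $\operatorname{End}(\bar E)$ has rank at most $2$, so $\kappa=\alpha\beta-\beta\alpha$ satisfies $0<\deg\kappa\le4\mu^4$. The Lie algebra of $E\otimes\cO/I_t$ is free of rank one, so $\kappa$ acts on it as zero. The same then holds for $\hat\kappa\kappa$, which means $\deg\kappa\in I_t$. Therefore $e^{t/12}\le\deg\kappa\le4\mu^4$.

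(iii) The scheme of finite flat subgroups $H\subseteq E'$ of order $\mu$ is finite and flat over $\cO$ by \cite[Theorem 6.8.1]{KM}. The function $j-j(E'/H)$ on it vanishes at a point with values in $\cO/I_t$. Its norm is a multiple of it and hence lies in $I_t$. In characteristic zero, $H$ contains a largest subgroup of the form $E'[m]$, and $H/E'[m]$ is cyclic. Taking the absolute value of the norm and using \eqref{eq:liouville}, we find
\[
\frac t{12}\le\sum_{m^2\mid\mu}r_v(\mu/m^2)\ll\psi(\mu)\log2\mu,
\]
because $\psi(\mu/m^2)\le\psi(\mu)/m^2$.
\end{proof}

For small $t$ we only use the special fibre. Let $M^{(p)}$ be the largest divisor of $M$ that is prime to $p$. Put $\delta_v=1$ if $E$ has supersingular reduction at $v$ and $\delta_v=0$ otherwise.

\begin{lem}\label{lem:fibre}
Let $v$ be a regular place above $p$ and let $\eta>0$. For all $t>0$ we have
\[
\cN_v(M;t)\ll\psi(M)\left(\frac{\delta_v}p+\bigl(M^{(p)}\bigr)^{-1/2+\eta/4}\right).
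\]
\end{lem}

\begin{proof}
Write $m=M^{(p)}$. Fix one of the $\psi(M/m)$ possible $p$--parts of $G$, and let $F$ be the reduction of the quotient of $E'$ by it. We have to count the subgroups of order $m$ in $F$ with quotient $\bar E$. If $\bar E$ is ordinary, then $\Hom(F,\bar E)$ has rank at most $2$, and Lemma \ref{lem:form} gives $O(m^{\eta/4})$ subgroups.

If $F$ and $\bar E$ are supersingular, the number is an entry of the $m$--th Brandt matrix, see \cite{Gro}. This matrix is self--adjoint for weights between $1/24$ and $1/2$ with sum $(p-1)/24$. Its eigenvalue on the constant functions is $\sum_{a\mid m}a\ll\psi(m)$. The other eigenvalues belong to newforms of weight $2$ and level $p$, so their absolute values are at most $d(m)m^{1/2}$. Hence each entry is $O(\psi(m)/p+d(m)m^{1/2})$.
\end{proof}

The next lemma concerns rational primes, so it includes places of any residue degree.

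\begin{lem}\label{lem:density}
The primes $p$ lying below a place $v$ with $\delta_v=1$ have natural density zero.
\end{lem}

\begin{proof}
In this proof we may enlarge $K$ to a Galois extension of $\Q$. Fix a prime $\ell$ and let $H$ be the Zariski closure of the image of $\Gal(\Qb/\Q)$ on
\[
V_\ell(\operatorname{Res}_{K/\Q}E)=\bigoplus_{\sigma\in\Gal(K/\Q)}V_\ell(E^\sigma).
\]
The identity component $H^\circ$ maps onto the general linear group of each summand by Serre's theorem, and so it is reductive. Put $m=12[K:\Q]$, and let $Z$ be the closed set of all $g\in H$ such that $g^m$ is a scalar on at least one summand. It is invariant under conjugation. With finitely many exceptions it contains the Frobenius elements of the primes in question, since the twelfth power of a supersingular Frobenius endomorphism is a scalar.

Each component of $H$ has a geometric point $g$ normalizing a Borel subgroup of $H^\circ$ and a maximal torus in it. The sum $\rho$ of the positive coroots commutes with $g$, so $(g\rho(y))^m=g^m\rho(y)^m$. As $\rho$ pairs non--trivially with every root, it is not scalar on any summand. Thus $g\rho(y)\notin Z$ for general $y$, and $Z$ contains no component of $H$. It follows that $Z$ meets the compact Galois image in a closed set of Haar measure zero. Chebotarev's theorem now gives the claim, see \cite[\S4]{Ser81}.
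\end{proof}

Now let $v$ be archimedean. Write $E=\C/\Omega$ and $E'=\C/\Omega'$ at $v$, with lattices of covolume one. An element $\gamma$ of the rank four lattice $\Hom(\Omega',\Omega)$ has the form $z\mapsto az+b\bar z$, and $\det\gamma=|a|^2-|b|^2$ is an integral quadratic form. We put $\|\gamma\|^2=|a|^2+|b|^2$.

Since $j\ne0,1728$, the $j$--function is locally biholomorphic at the periods of $E$. So there is a constant $t_0$ such that for $t\ge t_0$ each $G$ counted by $\cN_v(M;t)$ can be written as $G=\gamma_G^{-1}(\Omega)/\Omega'$ with
\begin{equation}\label{eq:gamma}
\det\gamma_G=M,\qquad|a|=M^{1/2}(1+O(e^{-t})),\qquad|b|\ll M^{1/2}e^{-t}.
\end{equation}
Conversely, if $\gamma\neq0$ and $|b/a|$ is small, then $H=\gamma^{-1}(\Omega)/\Omega'$ has order $\det\gamma$ and satisfies $|j-j(E'/H)|_v\ll|b/a|$.

\begin{lem}\label{lem:arch}
For archimedean $v$ and $t\ge t_0$ we have $\cN_v(M;t)\ll d(M)(Me^{-t}+M^{1/2})$.
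\end{lem}

\begin{proof}
Fix a basis $l_1,l_2$ of the dual lattice of $\Omega$. Then $\gamma=\gamma_G$ is determined by the vectors $l_1\gamma,l_2\gamma$ in the dual lattice of $\Omega'$. By \eqref{eq:gamma}, the first one lies in an annulus of radius $\asymp M^{1/2}$ and width $O(M^{1/2}e^{-t})$. Write it as $g$ times a primitive vector, so that $g\mid M$ and $g\ll M^{1/2}$. For given $g$ there are $O(Me^{-t}g^{-2}+M^{1/2}g^{-1})$ possibilities.

Once $l_1\gamma$ is fixed, \eqref{eq:gamma} determines $l_2\gamma$ up to $O(M^{1/2}e^{-t})$. The condition $\det\gamma=M$ confines $l_2\gamma$ to a line, on which the lattice points have distance $\gg M^{1/2}/g$. This leaves $O(1+ge^{-t})$ choices. We multiply the two bounds and sum over $g$.
\end{proof}

For large $t$ both kinds of places lead to binary forms.

\begin{cor}\label{cor:binary}
Let $X$ be large, let $t\ge50\log X$, and let $v$ be archimedean or regular. There is a lattice $\Lambda$ of rank at most $2$ with a positive definite integral form $Q$ such that the following holds. The groups $G$ counted by the $\cN_v(M;t)$ with $M\le2X$ map injectively to vectors of $\Lambda$ with $Q=\#G$, and every value $0<\mu\le2X$ of $Q$ satisfies $t\ll\psi(\mu)\log X$.
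\end{cor}

\begin{proof}
For regular $v$ take the span of the $f_G$ and apply Lemma \ref{lem:finite}. Note that $p\mid M$ implies $t\ge24\log p$.

For archimedean $v$ take the span of the $\gamma_G$ with $Q=\det$. By \eqref{eq:gamma} the exterior product of three $\gamma_G$ has norm $O(X^{3/2}e^{-t})$, so it vanishes. The exterior product of two independent ones has norm $\gg1$. Hence each $\gamma\in\Lambda$ is a real combination of at most two $\gamma_G$ with coefficients $O(X^{1/2}\|\gamma\|)$. It follows that $|b|\ll Xe^{-t}\|\gamma\|$, and so $|b|\le e^{-t/2}|a|$. In particular $Q$ is positive definite. A vector with $Q=\mu$ gives a subgroup $H$ of order $\mu$ with $|j-j(E'/H)|_v\ll e^{-t/2}$. The curve $E'/H$ is also a quotient of $E'$ by a cyclic group of order dividing $\mu$, so \eqref{eq:liouville} yields the last claim.
\end{proof}

\section{Height bounds}

We begin with the lower bound. Fix a basis of $E[L]$. Let $Y$ be the affine modular curve over $\cO_K[1/L]$ that classifies elliptic curves with a basis of the $L$--torsion having the same Weil pairing. Then $E$ defines a point $x\in Y(K)$.

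\begin{prop}\label{prop:lower}
Let $\cS$ be a finite set of places of $K$ such that all other places are regular and prime to $L$. Let $z\in Y(\Qb)$ satisfy $j(z)=j(E'/G)$ with $G$ cyclic of order $M$. Assume that $z$ and $x$ have different reductions at every place of $\Qb$ not above $\cS$. If $M$ exceeds a constant independent of $\cS$ and $z$, then
\[
\sum_{v\in\cS}r_v(M)\gg\psi(M)\log M.
\]
\end{prop}

\begin{proof}
Choose generators $\phi_1,\dots,\phi_m$ of the coordinate ring of $Y$, where $\phi_1$ is the $j$--invariant. For a place $w$ of $F=K(z)$ put
\[
\lambda_w(z)=\log^+\Bigl(\max_i|\phi_i(z)-\phi_i(x)|_w\Bigr)^{-1}.
\]
The zero divisors of the functions $\phi_i-\phi_i(x)$ on the compactification of $Y_K$ have greatest common divisor $(x)$. So $\lambda$ is a Weil function for this ample divisor, and there is a constant $c>0$ with
\[
\frac1{[F:\Q]}\sum_w[F_w:\Q_w]\lambda_w(z)\ge c\,h(j(z))-O(1).
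\]
Since $E'$ has no complex multiplication, the stable Faltings height of $E'/G$ equals $\frac12\log M+O(\log\log 3M)$ by \cite[Th\'eor\`eme 1.1]{SU}. That height is at most $\frac1{12}h(j(z))+O(1)$ by \cite[Proposition 2.1]{Sil}. Thus the right--hand side is $\gg\log M$.

By assumption only places above $\cS$ contribute on the left. We have $\lambda_w(z)\le\log^+|j-j(z)|_w^{-1}$, so the places above $v$ contribute at most $r_v(M)/[K(j(z)):K]$. Different cyclic subgroups of $E'$ have non--isomorphic quotients, and $\GL(TE')$ is transitive on those of order $M$. The Galois image has finite index in this group. Hence $[K(j(z)):K]\gg\psi(M)$, which finishes the proof.
\end{proof}

We turn to upper bounds. Let $3\le n\le X$. We call a non--empty set $\cM$ of at most $n$ integers in $(X,2X]$ \emph{admissible} if the quotient of two different elements is never the square of a rational number and always has numerator and denominator at most $n^6$. We will use that $\mu/M=a/b$ with positive integers $\mu,M,a,b$ implies
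\begin{equation}\label{eq:psi}
\frac{\psi(\mu)}\mu\le\frac{\psi(a)}a\cdot\frac{\psi(M)}M\ll\frac{\psi(M)}M\log2a.
\end{equation}

\begin{lem}\label{lem:deep}
Let $X$ be large, let $\cM$ be admissible, and put $\Psi=\min_{M\in\cM}\psi(M)$. If $v$ is archimedean or regular, then
\[
\sum_{M\in\cM}\int_{50\log X}^\infty\cN_v(M;t)\,dt\ll(\log n)^2\,\Psi\log X.
\]
\end{lem}

\begin{proof}
Put $\cN(t)=\sum_{M\in\cM}\cN_v(M;t)$ and $u=t/(\Psi\log X)$. By \eqref{eq:psi} we have $\psi(M)\ll\Psi\log n$ on $\cM$. So \eqref{eq:liouville} shows that $\cN(t)\ne0$ implies $u\ll\log n$.

Suppose $t\ge50\log X$ and $\cN(t)\ge5$. Corollary \ref{cor:binary} provides $\cN(t)$ vectors in $\Lambda$ with values in $\cM$. If two of them are proportional, then their values have a square quotient, so the vectors agree up to sign. Thus three of them are pairwise independent, and $\Lambda$ has rank two. Let $\mu\le2X$ be the minimum of $Q$ and put $B=(2X/\mu)^{1/2}$. In a reduced basis we have $Q(1,0)=\mu$, and all our vectors have coordinates $O(B)$. A value of $Q$ and one coordinate leave at most two choices for the other coordinate. Therefore
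\begin{equation}\label{eq:count}
\cN(t)\ll\min\{B^2,nB\}.
\end{equation}

Let $(x_i,y_i)$ be the three vectors. We read the equations $Q(x_i,y_i)=M_i\in\cM$ as a linear system for the coefficients of $Q$. Its determinant is $\pm\prod_{i<i'}(x_iy_{i'}-x_{i'}y_i)\ne0$. By Cramer's rule and admissibility, the numerator of $\mu/M$ is at most $(nB)^{O(1)}$ for every $M\in\cM$. Now \eqref{eq:psi} gives $\psi(\mu)\ll\Psi B^{-2}\log(nB)$, and the corollary turns this into $u\ll B^{-2}\log(nB)$. It follows that
\[
B^2\ll u^{-1}\log(n+u^{-1}).
\]
We insert this in \eqref{eq:count}. For all $t\ge50\log X$ we obtain
\[
\cN(t)\ll\begin{cases}nu^{-1/2}|\log u|^{1/2}&\text{if }u\le n^{-2},\\1+u^{-1}\log n&\text{if }u>n^{-2}.\end{cases}
\]
The integral of this bound over $0<u\ll\log n$ is $O((\log n)^2)$.
\end{proof}

\begin{prop}\label{prop:upper}
Fix $0<\eta<1/10$. Let $\cM\subseteq(X,2X]$ be admissible and let $\cS$ be a set of places of $K$ with
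\[
\#\cM\ge n^{1-\eta},\qquad X\ge n^{2-5\eta},\qquad\#\cS\le n^{1-4\eta}.
\]
Then some $M\in\cM$ satisfies $\sum_{v\in\cS}r_v(M)=o(\psi(M)\log M)$ as $n\to\infty$, uniformly in $X$, $\cM$ and $\cS$.
\end{prop}

\begin{proof}
We remove three kinds of elements from $\cM$.

First we remove $M$ if $r_v(M)\ne0$ at a finite place that is not regular. At such a place $j(E')$ cannot be integral, since otherwise $j$ would be integral too. So $E'$ is a Tate curve over $\bar K_v$, and for some $G$ we have
\[
\log|j|_v=\log|j(E'/G)|_v=\frac ab\log|j(E')|_v\qquad\text{with }ab=M.
\]
This determines $M$ up to rational squares. Hence we lose $O(1)$ elements.

Next we remove $M$ if $M^{(p)}\le n^\eta$ for a prime $p$ below $\cS$. An integer in $(X,2X]$ is determined by $p$ and $M^{(p)}$, so we lose at most $n^{1-3\eta}$ elements.

Finally we remove $M$ if the range $t\ge50\log X$, summed over the archimedean and regular places of $\cS$, contributes more than $\psi(M)\log X/\log n$ to $\sum_vr_v(M)$. By Lemma \ref{lem:deep} we lose $O(n^{1-4\eta}(\log n)^3)$ elements.

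For large $n$ some $M$ is left, and we only have to bound its contribution from $t\le50\log X$. At an archimedean place we use $\cN_v(M;t)\le\psi(M)$ for $t\le\log D$ and Lemma \ref{lem:arch} afterwards. The result is
\[
O\bigl(\psi(M)\log D+X+DX^{1/2}\log X\bigr)=o(\psi(M)\log X).
\]

For a regular place $v$ above $p$ put $t_v=48(2\log p+\log D)$. If $t\ge t_v$, then Lemmas \ref{lem:form} and \ref{lem:finite} give $\cN_v(M;t)\ll D(1+Xe^{-t/48})$. So the range $t_v\le t\le50\log X$ contributes $O(D\log X+Xp^{-2})$. As $\#\cS\le n\le X^{2/3}$, the sum over $\cS$ is $O(X)$.

By Lemma \ref{lem:fibre}, what remains is at most a constant times
\[
\psi(M)\sum_v\frac{\delta_v\min\{t_v,\log X\}}p+\psi(M)\log X\sum_v\bigl(M^{(p)}\bigr)^{-1/2+\eta/4},
\]
where $v$ runs over the regular places of $\cS$. In the first sum the primes $p>X$ give at most $nX^{-1}\log X$. By Lemma \ref{lem:density} and partial summation, the other primes give
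\[
o(\log X)+\log D\cdot o(\log\log X)=o(\log X).
\]
In the second sum the primes $p\nmid M$ give at most $n^{1-4\eta}X^{-1/2+\eta/4}\le n^{-\eta}$. The primes $p\mid M$ with $M^{(p)}\ge M^{1/2}$ give $O(X^{-1/5}\log X)$. There is at most one further prime, and it satisfies $M^{(p)}>n^\eta$. So the second sum is $o(1)$.
\end{proof}

\section{Proof of the main theorem}

Let $C$ be as in Theorem \ref{thm:main} and put $n=n(C)$. Its Jacobian $J$ contains exactly two elliptic curves, a curve $E_1$ isogenous to $E$ and a curve $E_2$ isogenous to $E'$. By \cite[\S1]{FK} there is an isomorphism $\xi\colon E_1[n]\to E_2[n]$ inverting the Weil pairing such that
\[
J=(E_1\times E_2)/\{(P,\xi P);\ P\in E_1[n]\}.
\]
The principal polarization of $J$ pulls back to $n$ times the product polarization.

We view $E_1$ and $E_2$ as quotients of $E$ and $E'$ by cyclic groups. Let $\varphi\colon E\to E_1$ be the quotient map and let $N$ be its degree. Choose an oriented basis $e_1,e_2$ of $H_1(E_1,\Z)$ with $\varphi H_1(E,\Z)=\langle e_1,Ne_2\rangle$. Since $\SL_2(\Z)\to\SL_2(\Z/n\Z)$ is onto, there is an oriented basis $u_1,u_2$ of $H_1(E_2,\Z)$ with $\xi e_1\equiv u_1$ and $\xi e_2\equiv-u_2$ modulo $n$.

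Let $0<k<n$ be prime to $n$. The lattices
\[
\langle ku_1,N(n-k)u_2\rangle\subseteq\langle ku_1,(n-k)u_2\rangle\subseteq\langle u_1,u_2\rangle
\]
define elliptic curves over $\Qb$ and cyclic isogenies
\[
F_k\xrightarrow{\ \pi\ }F_k'\xrightarrow{\ f\ }E_2
\]
of degrees $N$ and $k(n-k)$. Let $\theta\colon H_1(E_1,\Z)\to H_1(F'_k,\Z)$ send $e_1$ to $ku_1$ and $e_2$ to $(n-k)u_2$. It restricts to an orientation preserving isomorphism $\theta_0\colon H_1(E,\Z)\to H_1(F_k,\Z)$, and
\begin{equation}\label{eq:theta}
\theta\varphi=\pi\theta_0,\qquad f\theta\equiv k\xi\bmod n.
\end{equation}
Transporting the basis of $E[L]$ by $\theta_0$ gives a point $z_k\in Y(\Qb)$ above $j(F_k)$.

\begin{lem}\label{lem:glue}
Let $w$ be a place of $\Qb$ above a regular place of residue characteristic $p\nmid nL$. If $z_k$ and $x$ have the same reduction at $w$, then $p\in\Bad(C)$.
\end{lem}

\begin{proof}
There is an isomorphism $\iota\colon\bar E\to\bar F_k$ that agrees with $\theta_0$ on the $L$--torsion. For $\ell\ne p$ we identify the $\ell$--adic Tate module of a curve with that of its reduction, and we put $g_\ell=\iota^{-1}\theta_0$. Both $\iota$ and $\theta_0$ respect the Weil pairing, so $g_\ell\in\SL(T_\ell E)$. Moreover $g_\ell\equiv1\bmod L$.

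Let $p^a$ be the exact power of $p$ in $N$. The scheme of cyclic subgroups of order $p^a$ is finite and flat over the base by \cite[Theorem 5.1.1]{KM}, so the points of its special fibre lift. Hence some cyclic subgroup of $E$ of order $p^a$ reduces, as a group scheme, to the $p$--part of $\iota^{-1}(\ker\bar\pi)$. Choose $g_p\in\SL(T_pE)$ mapping the $p$--part of $\ker\varphi$ to this subgroup.

By \eqref{eq:serre} there is a $\sigma\in\Gal(\Qb/K)$ that acts on $TE$ by $(g_\ell)_\ell$ and fixes the torsion of $E'$. It then fixes $E_2$ and its torsion. By construction $\sigma(\ker\varphi)$ reduces to $\iota^{-1}(\ker\bar\pi)$. So $\iota$ induces an isomorphism $\iota_1\colon\overline{E_1^\sigma}\to\bar F'_k$ with $\iota_1\varphi^\sigma=\pi\iota$ on the reductions. For $\ell\mid n$ we compute on $T_\ell E$
\[
\iota_1\sigma\varphi=\iota_1\varphi^\sigma g_\ell=\pi\iota g_\ell=\pi\theta_0=\theta\varphi.
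\]
Thus $\iota_1\sigma=\theta$ on $T_\ell E_1$. The Jacobian $J^\sigma$ is glued along $\xi^\sigma=\xi\sigma^{-1}$. By \eqref{eq:theta}, the isogeny $\rho=\bar f\iota_1\colon\overline{E_1^\sigma}\to\bar E_2$ of degree $k(n-k)$ restricts to $k\xi^\sigma$ on the $n$--torsion.

This is the situation of Kani's reducibility criterion \cite[\S2]{Kani}, and we recall the direction that we need. The endomorphism
\[
\Theta=\begin{pmatrix}k&\hat\rho\\\rho&n-k\end{pmatrix}
\]
of $\overline{E_1^\sigma}\times\bar E_2$ is symmetric and satisfies $\Theta^2=n\Theta$. For $\ell\mid n$, the Tate module of $\overline{J^\sigma}$ consists of the vectors $(y/n,\,k^{-1}\rho y/n+y')$ with $y\in T_\ell E_1^\sigma$ and $y'\in T_\ell E_2$. The map $\Theta/n$ sends such a vector to $(y''/n,\,k^{-1}\rho y''/n)$, where $y''=y+\hat\rho y'$. So $\Theta/n$ is integral at the primes dividing $n$, and it clearly is at all others. It is therefore a symmetric idempotent of $\overline{J^\sigma}$ different from $0$ and $1$, and $\overline{J^\sigma}$ is a product as a polarized variety. The Jacobian of a smooth curve is never such a product. Hence $C^\sigma$ has bad reduction at $w$.
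\end{proof}

Let $M_k$ be the degree of a generator of $\Hom(E',F_k)\cong\Z$. Then $F_k$ is the quotient of $E'$ by a cyclic group of order $M_k$.

\begin{lem}\label{lem:select}
Fix $0<\eta<1/10$. If $n$ is large in terms of $\eta$, then there are $X\ge n^{2-5\eta}$ and an admissible set $\cM\subseteq(X,2X]$ consisting of at least $n^{1-\eta}$ of the numbers $M_k$.
\end{lem}

\begin{proof}
Let $F_*$ be the curve with lattice $\langle u_1,Nu_2\rangle$ and put $m_k=k(n-k)$. Let $\alpha_*$, $\alpha_k$ and $\beta_k$ generate $\Hom(E',F_*)$, $\Hom(E',F_k)$ and $\Hom(F_*,F_k)$, and put $M_*=\deg\alpha_*$. The natural map $F_k\to F_*$ is cyclic, so $\deg\beta_k=m_k$. After a choice of signs we have $\beta_k\alpha_*=c_k\alpha_k$ with a positive integer $c_k$. Taking degrees, and composing with $\hat\beta_k$ and with $\hat\alpha_*$, gives
\[
M_k=\frac{M_*m_k}{c_k^2},\qquad c_k\mid m_k,\qquad c_k\mid M_*.
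\]
So all $M_k$ lie between $M_*n^{-2}$ and $M_*n^2$, and their quotients have numerator and denominator at most $n^6$.

There are $\gg n/\log\log n$ integers $k\in[n/3,2n/3]$ prime to $n$. If $M_*\ge n^4$, all of them satisfy $M_k\ge n^2$. Otherwise we discard those for which $k$ or $n-k$ has a common divisor with $M_*$ larger than $n^\eta$. Their number is at most $2d(M_*)n^{1-\eta}\ll n^{1-\eta/2}$. The others have $c_k\le n^{2\eta}$. In both cases we keep $\gg n/\log\log n$ values of $k$ with $M_k\ge2n^{2-5\eta}$.

If $m_k$ has square--free part $m$, then $k=ay_1^2$ and $n-k=by_2^2$ with $ab=m$. By Lemma \ref{lem:form}, a given $m\le n^2$ occurs for $O(d(m)D(n))=n^{o(1)}$ values of $k$. So our $M_k$ meet $n^{1-o(1)}$ classes modulo squares. We pick one from each class and then pass to the fullest of the $O(\log n)$ dyadic intervals that contain them.
\end{proof}

We can now prove Theorem \ref{thm:main}. We may assume $\varepsilon<1/2$, and we put $\eta=\varepsilon/5$. Suppose $\#\Bad(C)<n^{1-\varepsilon}$. Let $\cS$ consist of the places of $K$ that are not regular, those dividing $nL$, and those above $\Bad(C)$. Then $\#\cS\ll n^{1-5\eta}$, so $\#\cS\le n^{1-4\eta}$ for large $n$.

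By Lemma \ref{lem:glue}, each $z_k$ satisfies the assumption of Proposition \ref{prop:lower}. Hence \eqref{eq:lower} holds for every $M$ in the set $\cM$ of Lemma \ref{lem:select}. By Proposition \ref{prop:upper}, the estimate \eqref{eq:upper} holds for one of them. None of the constants depends on $C$, so this bounds $n$ in terms of $E$, $E'$ and $\varepsilon$. The theorem follows.

For Corollary \ref{cor:main}, the theorem bounds $n=n(C)$ in terms of $E$, $E'$ and $\#S$, and $C$ lies on the Humbert surface of discriminant $n^2$. If in addition $E_1\cong E$ and $E_2\cong E'$, then there are only finitely many choices for $\xi$. Each of them determines at most one curve by Torelli's theorem. \qed

\end{document}
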